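\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\begin{document}
\title{\textbf{Forests Suffice: Short Proofs of the Lower Bounds\\ for Local PageRank Ranking}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why must an algorithm that never errs read almost all of a graph in order to compare the PageRank scores of a few nodes?
Bressan, Peserico and Pretto proved that it can need $n-o(n)$ queries, in every natural exploration model and for a wide range of scores and separations, by first characterizing all the explorations that certify a ranking.
We give a direct proof of their theorem, over its whole range of parameters.
The hard instance is a forest, its scores are set by expanding a number in base $1/\alpha$, and the adversary has two moves.
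We also obtain both of their Monte Carlo lower bounds, $\Omega(n^{2/3})$ in general and $\Omega(n)$ without global queries, from one construction and one counting argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that node $v_1$ lies at the end of a very long directed path, and that node $v_2$ is the centre of a star with a large but constant number of leaves.
Contributions to PageRank decay geometrically along the path, so $v_2$ has by far the higher score.
Yet an algorithm that is never wrong has to query every node of the path: any node it skips might have enough parents to reverse the ranking.
It therefore makes $n-O(1)$ queries.

The main theorem of Bressan, Peserico and Pretto~\cite[Theorem~4]{BPP16} is much more general than this example.
It concerns the top $k$ nodes of the graph and lets one prescribe both their scores and their separation, down to absolute differences of order $1/n^2$.
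We show that the example needs just two additions to give the full theorem.
First, by hanging leaves on the path one can give its endpoint any desired score, up to an exponentially small error.
Second, when the star is large one must also query most of it, because the skipped nodes might divert part of their score elsewhere.

The proof in~\cite{BPP16} introduces visit subgraphs, ranking subgraphs and kernel scores, and proves three theorems about them.
It then applies these to a graph made of three kinds of gadget (bulk parents, fractional parents and cliques), treating small and large separations differently.
None of these notions or theorems is used here.
Every node of our instance has outdegree one, so each score is a plain sum of powers of the damping factor, and a single construction serves all separations.

We also reprove the two other lower bounds of that paper, which concern Monte Carlo algorithms~\cite[Theorems~8 and~10]{BPP16}.
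There all our instances have the same node set, so global queries cannot tell them apart, and there is no need to argue about which query type or sampling strategy is best.

\paragraph{Motivations and Related Work.}
Bar-Yossef and Mashiach~\cite{BM08} proved that approximating one score takes $\Omega(n)$ neighbourhood queries for deterministic algorithms and $\Omega(\sqrt n)$ for randomized ones, and Bressan and Pretto~\cite{BP11} proved analogous bounds for ranking.
Both were strengthened in~\cite{BPP16}, which has the only earlier proof of Theorem~\ref{thm:main} that we know of.
Later lower bounds~\cite{BPP18,WWWY24,BJTWY25,TW25} address score estimation with bounded error, mostly with queries that return one arc at a time; for neighbourhood queries and random jumps,~\cite{BPP18} shows that the exponent $2/3$ is tight.

Several of our ingredients are borrowed.
The two moves of the adversary, giving unqueried nodes new parents or a new sink, appear inside the proof of~\cite[Theorem~3]{BPP16}.
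The score of the root of a tree is expressed through its level sizes in~\cite{AM11}, and Lemma~\ref{lem:tree} is a form of R\'enyi's expansion in a non-integer base~\cite{Ren57}.
The Monte Carlo instance keeps the damping paths, the private sinks and the single strong parent of~\cite{BPP16}; a hidden star is also used in~\cite{BBCT14}.
Rewiring the part of a fixed graph that an algorithm has not seen is a standard method, applied to PageRank for instance in~\cite{TW25}, and Lemma~\ref{lem:needle} is a version of Nisan's block sensitivity argument~\cite{Nis91}.
What we add is a choice of instances on which these elementary tools are enough.
No proof below relies on a cited result.

\paragraph{Organization of the Paper.}
Sections~\ref{sec:pagerank} and~\ref{sec:model} fix the definitions.
Section~\ref{sec:lv} presents the main theorem and Section~\ref{sec:mc} the Monte Carlo bounds.
Complete proofs are in the Appendix.

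\section{PageRank}
\label{sec:pagerank}
Fix a damping factor $\alpha\in(0,1)$ and let $b=1/(1-\alpha)$.
In all the graphs we build, every node has an outgoing arc.
If $u\to v$ we call $u$ a \emph{parent} of $v$.
The PageRank scores of an $n$-node graph are the unique solution of
\begin{equation}
\label{eq:pr}
P(v)=\frac{1-\alpha}{n}+\alpha\sum_{u\to v}\frac{P(u)}{\operatorname{outdeg}(u)} .
\end{equation}
The \emph{scaled score} $nP(v)$ thus depends only on the connected component of $v$.

By a \emph{tree} we mean a rooted tree whose arcs point towards the root, together with a self-loop at the root.
A \emph{forest} is a disjoint union of trees.
The \emph{weight} of a node $v$ of a tree is $W(v)=\sum_u\alpha^{\operatorname{dist}(u,v)}$, where $u$ ranges over the nodes that can reach $v$, including $v$ itself.
Equivalently, $W(v)=1+\alpha\sum_{u\to v,\,u\ne v}W(u)$.
Substituting in~\eqref{eq:pr} shows that
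\begin{equation}
\label{eq:tree}
nP(v)=W(v)\ \text{ if $v$ is a root},\qquad nP(v)=(1-\alpha)W(v)\ \text{ otherwise}.
\end{equation}

\section{Graph Exploration, Local Algorithms, and Problem Definition}
\label{sec:model}
We recall the setting of~\cite{BPP16} (Subsections~\ref{sub:queries} and~\ref{sub:problem}) and record the one fact about it that we need (Subsection~\ref{sub:variants}).

\subsection{Graph Exploration Models}
\label{sub:queries}
An algorithm initially knows only the target nodes, and learns about the graph through queries of two kinds, whose answers may be random.
A \emph{local} query is made at an already discovered node $u$; we then say that $u$ is \emph{queried}.
Its answer depends on the graph only through the arcs entering and leaving $u$, and discovers only neighbours of $u$.
The answer to a \emph{global} query depends on the graph only through its node set.
Listing all the arcs at $u$ is a local query, and drawing a random node is a global one.
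An \emph{exploration model} is any collection of such queries.

As in~\cite[Subsection~3.3]{BPP16}, algorithms are \emph{oblivious} to the size of the graph: they are not given $n$, and any possible answer to a global query remains possible if nodes are added (see the note in~\ref{apx:note}).

\subsection{Local Ranking}
\label{sub:problem}
Given $k$ targets and a separation $\epsilon>0$, the task is to order the targets so that $u$ is above $v$ whenever $P(u)\ge(1+\epsilon)P(v)$.
An \emph{execution} on a graph is a finite sequence of queries and answers, followed by an output, that occurs with positive probability.
Deterministic and Las Vegas algorithms are correct in every execution on every input.
A Monte Carlo algorithm has \emph{confidence} $c$ if on every input it is correct with probability at least $c$.

\subsection{What an Algorithm Cannot See}
\label{sub:variants}
Let $U$ be a set of nodes of $G$.
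A \emph{$U$-variant} of $G$ is obtained by adding zero or more new nodes, and then inserting or deleting arcs each of whose endpoints is new or in $U$.
The nodes of $G$ outside $U$ keep exactly the same arcs, so induction on the number of queries gives:

\begin{observation}
\label{obs:variant}
Let $G'$ be a $U$-variant of $G$.
Every execution on $G$ that queries no node of $U$ is also an execution on $G'$.
If $G'$ has no new nodes, the runs of an algorithm on $G$ and on $G'$ can be coupled so that they coincide until a query at a node of $U$ is answered.
\end{observation}

\section{Deterministic and Las Vegas}
\label{sec:lv}
We first build trees of prescribed size and weight (Subsection~\ref{sub:trees}), and then assemble them into the hard instance (Subsection~\ref{sub:main}).

\subsection{Trees of Prescribed Weight}
\label{sub:trees}
The root of an infinite path has weight $b$.
Any larger weight can be reached exactly by attaching leaves, and cutting off the far end changes it very little.
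Formally:

\begin{lemma}
\label{lem:tree}
For every real $t\ge b$ and every integer $s\ge 2t/\alpha$ there is a tree on $s$ nodes whose root has weight between $t-(b+1)\alpha^{\lfloor\alpha s/(2b)\rfloor}$ and $t$, and whose other nodes have weight less than $b+1$.
\end{lemma}

\subsection{The Lower Bound}
\label{sub:main}
The instance consists of $k-1$ such trees and one star (Figure~\ref{fig:forest}).

\begin{theorem}
\label{thm:main}
Fix $k\ge2$ and $\alpha\in(0,1)$.
Let $p=p(n)$ and $\epsilon=\epsilon(n)$ satisfy $\Omega(1/n)\le p\le O(1)$ and $\Omega(1/n)\le\epsilon\le O(p^{-1/(k-1)})$.
For every sufficiently large $n$ there is an $n$-node forest with roots $v_1,\dots,v_k$ such that:
\begin{enumerate}
\item $P(v_1)=\Theta(p)$;
\item $P(v_{i+1})/P(v_i)=1+\Theta(\epsilon)$ for all $i<k$;
\item $v_1,\dots,v_k$ have the $k$ highest scores;
\item in every exploration model, every execution of a deterministic or Las Vegas algorithm that ranks $v_1,\dots,v_k$ with separation $\epsilon$ queries at least $n\big(1-O(p\,\epsilon\,(1+\epsilon)^{k-2})\big)$ distinct nodes.
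\end{enumerate}
\end{theorem}

\noindent
This is~\cite[Theorem~4]{BPP16}, with two small additions: the graph has only $n$ arcs, and it exists for every large $n$.
The bound is $n-o(n)$ whenever $p\,\epsilon\,(1+\epsilon)^{k-2}=o(1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,
  big/.style={circle,draw,inner sep=0pt,minimum size=18pt},
  lf/.style={circle,draw,inner sep=0pt,minimum size=8pt}]
\node[big] (x0) at (0,0) {$v_i$};
\foreach \j in {1,2,3,4} {\node[big] (x\j) at (1.5*\j,0) {$x_{\j}$};}
\node (x5) at (7.5,0) {$\cdots$};
\foreach \j/\i in {1/0,2/1,3/2,4/3,5/4} {\draw[->] (x\j) -- (x\i);}
\path[->] (x0) edge[loop below] (x0);
\foreach \pos/\j in {-0.75/0,-0.25/0,0.25/0,0.75/0,1.5/1,4.25/3,4.75/3,6/4}
  {\node[lf] (l) at (\pos,1.2) {}; \draw[->] (l) -- (x\j);}
\node[big] (vk) at (10.5,0) {$v_k$};
\path[->] (vk) edge[loop below] (vk);
\foreach \pos in {9,9.5,10,10.5,11,11.5,12}
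  {\node[lf] (l) at (\pos,1.2) {}; \draw[->] (l) -- (vk);}
\end{tikzpicture}
\caption{The tree of a target $v_i$ with $i<k$, which must be queried entirely, and the star of $v_k$, of which only $O(nP(v_k)-nP(v_{k-1}))$ nodes can be skipped.}
\label{fig:forest}
\end{figure}

\section{Monte Carlo Algorithms}
\label{sec:mc}
An algorithm that may err need not inspect every place where the ranking could change, but it must inspect each with some probability.
We quantify this (Subsection~\ref{sub:needle}) and apply it to a graph with many such places (Subsection~\ref{sub:mcbounds}).

\subsection{Disjoint Hiding Places}
\label{sub:needle}
\begin{lemma}
\label{lem:needle}
Let MC be an algorithm with confidence $1/k!+\delta$, and let $G$ be a graph with $k$ targets.
Let $U_1,\dots,U_M$ be disjoint sets of nodes, and let $R$ be a (possibly empty) set of nodes that MC never queries on $G$.
Suppose that, for every ordering $\sigma$ of the targets and every $j$, there is a $(U_j\cup R)$-variant $G_{\sigma,j}$ of $G$, without new nodes, in which $\sigma$ is the only correct output.
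Then on some $G_{\sigma,j}$ the expected number of queries of MC is at least $\delta M/2$.
\end{lemma}

\subsection{Lower Bounds With and Without Global Queries}
\label{sub:mcbounds}
Each set $U_j$ will be a block that sends the same small contribution to all the targets, but that can be rewired to impose any ranking.

\begin{theorem}
\label{thm:mc}
Fix $k\ge2$, $\alpha\in(0,1)$ and $\epsilon>0$, and let $\Omega(1/n)\le p\le O(1)$.
In any exploration model, let MC be a ranking algorithm for separation $\epsilon$ with confidence $1/k!+\delta$.
For every sufficiently large $n$ there is an $n$-node instance whose targets can be numbered $v_1,\dots,v_k$ so that:
\begin{enumerate}
\item $P(v_i)=\Theta(p)$ for all $i$;
\item $1+\epsilon<P(v_{i+1})/P(v_i)\le1+\epsilon+o(1)$ for all $i<k$;
\item MC makes $\Omega(\delta\min\{1/p,\,n^{2/3}\})$ queries in expectation, and $\Omega(\delta n)$ if the model has no global queries.
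\end{enumerate}
\end{theorem}

\noindent
This gives Theorems~8 and~10 of~\cite{BPP16}.
Its proof never changes the node set, so it holds even if MC knows $n$.

\section{Conclusions}
\label{sec:conclusions}
The three worst-case query lower bounds of~\cite{BPP16} all follow from Observation~\ref{obs:variant}, applied to graphs whose scores can be written down explicitly.
Ranking subgraphs were designed to describe the cost of \emph{every} instance, and we have not revisited that description, the related NP-hardness results, or the upper bounds.
For the worst case of algorithms that never err, a few paths with leaves and one star are enough.

\appendix
\section{Appendix}

\subsection{A note for Subsection~\ref{sub:queries}}
\label{apx:note}
Obliviousness, in the form we state, is also assumed in~\cite{BPP16}: the proof of Theorem~2 there uses that the answers seen by an algorithm can arise from every compatible graph, however large.
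The instances of that paper need the assumption as well.
For $k=2$, $\epsilon=1$ and $p=n^{-1/2}$, their targets have $\Theta(\sqrt n)$ parents, which are all leaves except for one node of outdegree $\Theta(n)$.
That node has score at most $1$, so it adds $O(1/n)$ to the score of its target, while the leaves create a gap of $\Theta(n^{-1/2})$.
An algorithm certain of $n$ could therefore stop after $O(\sqrt n)$ neighbourhood queries.

\subsection{Proof of Lemma~\ref{lem:tree}}
\begin{proof}
Let $t_0=t$.
If $t_j\ge b$ then $(t_j-1)/\alpha\ge b$, because $b=1+\alpha b$.
So we can write
\[
(t_j-1)/\alpha=c_j+t_{j+1},\qquad\text{with $c_j$ a nonnegative integer and } b\le t_{j+1}<b+1 .
\]
Take an infinite path $\cdots\to x_2\to x_1\to x_0$ with root $x_0$, and attach $c_j$ leaves to $x_j$.
Unrolling $t_j=1+\alpha c_j+\alpha t_{j+1}$, where the $t_j$ are bounded, shows that $x_j$ has weight exactly $t_j$.

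Keep the $s$ nodes closest to the root, breaking ties arbitrarily.
Weights can only decrease, so the root has weight at most $t$ and every other node has weight less than $b+1$.
Depth $j+1$ of the infinite tree has $c_j+1\le(t_j-1)/\alpha$ nodes.
Hence depths $0$ and $1$ together have at most $t/\alpha\le s/2$ nodes, and each further depth has at most $b/\alpha$.
All the nodes up to depth $L=\lfloor\alpha s/(2b)\rfloor\ge1$ are therefore kept.
Every discarded node reaches the root through $x_L$, so the root loses at most $\alpha^Lt_L<(b+1)\alpha^L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $\rho=1+2\epsilon$ and $\gamma=\alpha/(4k)$.
We may assume that
\begin{equation}
\label{eq:norm}
2b/n\le p\le\gamma/\rho^{k-1}.
\end{equation}
Indeed, if this interval for $p$ is empty, the hypotheses give $\epsilon^{k-1}=\Theta(n)$.
Then $p\,\epsilon\,(1+\epsilon)^{k-2}=\Omega(1)$ and item~4 is vacuous, so we are free to divide $\epsilon$ by a constant that makes the interval nonempty.
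Next, since $p=\Omega(1/n)$ and $p\rho^{k-1}=O(1)$, moving $p$ to the nearest point of the interval changes it by a bounded factor, which does not affect the statement.

\medskip\noindent\emph{The forest.}
Make $v_k$ the root of a star with $N$ leaves, where $N$ is the least integer for which $t_k:=1+\alpha N\ge np\rho^{k-1}$.
For $i<k$ let $t_i=t_k/\rho^{k-i}$, so that $2b\le np\le t_1\le np+1$.
By~\eqref{eq:norm} the star has $N+1\le t_k/\alpha\le n/(4k)+1$ nodes.
Split the other nodes as evenly as possible into $k-1$ groups.
For large $n$, each group has at least $n/k\ge2t_k/\alpha$ nodes.
On the $i$-th group build the tree of Lemma~\ref{lem:tree} with $t=t_i$, and call its root $v_i$.

\medskip\noindent\emph{The scores.}
Let $W_i=W(v_i)$, which equals $nP(v_i)$ by~\eqref{eq:tree}.
We have $t_i-e^{-\Omega(n)}\le W_i\le t_i$ for all $i$, which gives item~1.
Since $\epsilon=\Omega(1/n)$, it also gives item~2:
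\begin{equation}
\label{eq:ratio}
W_{i+1}/W_i=\rho\,(1\pm e^{-\Omega(n)})=1+(2+o(1))\,\epsilon .
\end{equation}
Every root has scaled score at least $2b-o(1)>2$, and every other node has scaled score less than $(1-\alpha)(b+1)<2$.
This is item~3.

\medskip\noindent\emph{The queries.}
Fix an execution, and let $U$ be the set of nodes that it does not query.
By~\eqref{eq:ratio} its output puts $v_k$ first.
By Observation~\ref{obs:variant}, this output must be correct in every $U$-variant.

Suppose that $U$ contains a node $w$ of the tree of some $v_i$ with $i<k$, at depth $d\ge0$.
Attach $q$ new leaves to $w$.
The scaled score of $v_i$ grows by $q\alpha^{d+1}$ and that of $v_k$ does not change, so for large $q$ the output is wrong.
Hence $U$ lies inside the star.

Now add to the original forest one new node $z$ with a self-loop, and an arc to $z$ from every node of $U$.
Let $x$ be the new scaled score of $v_k$.
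If $U$ contains $u$ leaves, put $y=W_k-\alpha u/2\ge1$.
By~\eqref{eq:pr}, $x=y$ if $v_k\notin U$, and otherwise
\[
x=\frac{1-\alpha}{1-\alpha/2}\,y\le\Big(1-\frac\alpha2\Big)y\le y-\frac\alpha2 .
\]
In both cases $x\le W_k-\alpha|U|/2$.
The scaled score of $v_{k-1}$ is still $W_{k-1}$, so correctness requires $x\ge W_{k-1}/(1+\epsilon)\ge(1-\epsilon)W_{k-1}$.
Together with~\eqref{eq:ratio}, this yields
\[
\frac\alpha2\,|U|\le W_k-W_{k-1}+\epsilon W_{k-1}=O(\epsilon W_{k-1})=O\big(np\,\epsilon\,(1+\epsilon)^{k-2}\big),
\]
which is item~4.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:needle}}
\begin{proof}
Choose an ordering $\sigma$ that MC outputs on $G$ with probability at most $1/k!$.
Couple the run on $G$ with the run on each $G_{\sigma,j}$ as in Observation~\ref{obs:variant}.
The two have the same outcome unless the run on $G$ \emph{hits} $U_j$, that is, queries one of its nodes.
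On $G_{\sigma,j}$ the output is $\sigma$ with probability at least $1/k!+\delta$, so $U_j$ is hit with probability at least $\delta$.
The number $r$ of sets hit by the run on $G$ thus satisfies $\mathbb E[r]\ge\delta M$.

Let $r_j=i$ if $U_j$ is the $i$-th set to be hit, and $r_j=r$ if $U_j$ is never hit.
The run on $G_{\sigma,j}$ makes at least $r_j$ queries, and
\[
\sum_{j=1}^M r_j=(1+\dots+r)+(M-r)\,r\ge Mr/2 .
\]
Hence $\mathbb E[r_j]\ge\mathbb E[r]/2\ge\delta M/2$ for some $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mc}}
\begin{proof}
We use integers $s,M\ge1$ and $\ell,D\ge0$, chosen at the end so that
\begin{equation}
\label{eq:par}
\alpha^{-\ell}\le s,\qquad M\le s(D+1),\qquad\alpha^\ell s=\Theta(np),\qquad s\to\infty .
\end{equation}

\noindent\emph{The graph $G$.}
Each target $v_i$ has a self-loop and is the end of its own path of $\ell$ arcs, which starts at a node $u_i$ (so $u_i=v_i$ if $\ell=0$).
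There are $M$ blocks $U_1,\dots,U_M$, each made of $k$ \emph{doors} and $D$ \emph{sinks}.
The $i$-th door of a block points to $u_i$ and to all the sinks of that block.
The rest of the $n$ nodes form the \emph{reserve}.
The only arc leaving a sink or a reserve node is a self-loop.

\medskip\noindent\emph{The variants.}
Given $\sigma$, number the targets from lowest to highest in $\sigma$.
To obtain $G_{\sigma,j}$, delete the arcs from the doors of $U_j$ to its sinks.
Then, for each $i$, take $a_i$ \emph{helpers} and replace their self-loops with arcs to the $i$-th door of $U_j$.
The helpers are distinct sinks of $U_j$ or, if the model has no global queries, distinct reserve nodes.
By~\eqref{eq:pr},
\[
nP(v_i)=\sum_{d=0}^{\ell}\alpha^d+\alpha^{\ell+1}\Big(\frac{M-1}{D+1}+1+\alpha a_i\Big)=\alpha^{\ell+2}(\beta+a_i),
\]
where $\beta>0$ depends only on $\alpha,\ell,M,D$.
By~\eqref{eq:par}, $\beta\le Cs$ with $C=(b+2)/\alpha^2$.

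Let $a_1=s$, and let $a_{i+1}$ be the least integer with $\beta+a_{i+1}>(1+\epsilon)(\beta+a_i)$.
Consecutive scores then have ratio in $(1+\epsilon,\,1+\epsilon+1/s]$, so item~2 holds and $\sigma$ is the only correct output.
Also $nP(v_i)=\Theta(\alpha^\ell s)$, which is item~1.
At most $Ks$ helpers are needed, where $K=\lceil k(2+\epsilon)^k(C+1)\rceil$ is a constant.

\medskip\noindent\emph{The parameters.}
Let $m=\lfloor n/(k+3K)\rfloor$ and $h=\min\{m,\lceil np\rceil\}=\Theta(np)$.
\begin{itemize}
\item If the model has global queries, take $s=\max\{h,\lceil m^{1/3}\rceil\}$, $D=Ks$, $M=\lfloor m/s\rfloor$ and $R=\emptyset$.
Then $M\le s^2$ and $M=\Theta(\min\{1/p,\,n^{2/3}\})$.
\item Otherwise, take $s=M=m=\Theta(n)$ and $D=0$, and let $R$ be the reserve.
In $G$ no arc joins $R$ to the other nodes, so MC never discovers or queries a node of $R$.
\end{itemize}
In both cases let $\ell\ge0$ be the largest integer with $\alpha^\ell s\ge h$.
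Then~\eqref{eq:par} holds.
The blocks use at most $(k+K)m$ nodes and the paths use $O(\log n)$, so for large $n$ the reserve has at least $Km$ nodes.
Thus $Ks$ helpers are available in either case, and $G_{\sigma,j}$ is a $(U_j\cup R)$-variant of $G$ without new nodes.
Lemma~\ref{lem:needle} gives item~3.
\end{proof}

\end{document}
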